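\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={445pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\loss}{\mathrm{L}}
\newcommand{\Linf}{\loss_\star}
\newcommand{\Cinf}{C_\star}
\newcommand{\cmax}{c_{\max}}
\newcommand{\lmax}{\ell_{\max}}

\title[A short proof of the Pareto frontier theorem]{A short proof of the Pareto
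frontier theorem for an infinite-dimensional SIS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delmas, Dronnier and Zitt showed that, in the infinite-dimensional SIS model, the best
trade-offs between the cost of a vaccination campaign and the remaining loss form a
continuous decreasing curve. The loss is either the effective reproduction number or the
size of the endemic state. We give a short proof under the same assumptions. The difficult
point, the weak continuity of the two losses, is obtained from an explicit truncation which
turns a strict subsolution of a fixed point equation into a subsolution of the nearby
equations. No spectral perturbation theory and no property of the dynamics is needed.

The same truncation shows that the vaccination given by the endemic state is critical.
\end{abstract}

\maketitle

\section{Introduction}

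\subsection{Motivation}

When doses of vaccine are scarce and the population is heterogeneous, one has to decide who
receives them. For finitely many groups, as in the SIS model of Lajmanovich and
Yorke~\cite{LY} or in the work of Hill and Longini~\cite{HL}, this is a finite-dimensional
optimization problem. Delmas, Dronnier and Zitt~\cite{DDZ} solved the corresponding
existence problem for an arbitrary space of features, and described the set of optimal
outcomes. In that generality one uses the weak topology to make the set of strategies
compact, and the work lies in proving that the loss is continuous for this topology. The
purpose of this article is to do so by elementary means.

\subsection{Literature on the continuity of the loss functions}

\subsubsection{On the SIS model}

The proof in~\cite{DDZ} has three stages. First, the continuity of the effective
reproduction number $R_e$ is deduced from Anselone's spectral approximation theory for
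collectively compact operators~\cite{Ans}. Second, the maximal equilibrium is singled out
among all equilibria by a spectral condition \cite[Proposition~8.2]{DDZ}. This uses Perron
eigenfunctions of adjoint operators, together with results from~\cite{DDZ-SIS} on spectral
bounds and on the monotonicity of the flow. Third, this condition is passed to the limit
with the help of the first stage, which gives the continuity of the size $\I$ of the endemic
state.

The same authors later developed these results in separate papers: \cite{DDZ-topo} treats
continuity, again by collective compactness, \cite{DDZ-herd} treats the second stage, and
\cite{DDZ-opt} treats the optimization problem, taking continuity from~\cite{DDZ-topo}.
Equilibria for more general incidence rates are studied by Delmas, Lefki and
Zitt~\cite{DLZ}.

\subsubsection{On monotone fixed point equations}

Monotone iteration, and the use of concavity to produce strict subsolutions, are classical;
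see Krasnosel'ski\u{\i}~\cite{Kra}. Bollob\'as, Janson and Riordan~\cite{BJR1,BJR2} studied
the survival probability of a multitype branching process, which is the maximal solution of
a similar equation, and proved its continuity with respect to a symmetric kernel. Lemmens
and Nussbaum~\cite{LN} studied the continuity of the cone spectral radius by means of the
fixed point index. None of their results is used below.

\subsection{Main results}

The theorems of this section are due to Delmas, Dronnier and Zitt. They contain
Theorems~1.1--1.4 of~\cite{DDZ}, and our contribution is their proof. Throughout,
$(\Omega,\mathscr{F},\mu)$ is a probability space and $\Delta$ is the set of measurable
functions from $\Omega$ to $[0,1]$. A \emph{strategy} $\eta\in\Delta$ leaves a fraction
$\eta(x)$ of the individuals of feature $x$ unvaccinated. The weak topology on $\Delta$ and
the two integrability assumptions are recalled in Section~\ref{sec:setting}.

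\subsubsection{Regularity of the loss functions}

The \emph{kernel model} is given by a measurable function $\kk:\Omega^2\to\R_+$. We set:
\[
  T_\eta f(x)=\int_\Omega \kk(x,y)\,\eta(y)f(y)\,\mu(\rd y),
  \qquad R_e(\eta)=\rho(T_\eta),\qquad R_0=R_e(\un),
\]
where $\rho$ is the spectral radius and $\un$ is the constant function $1$.

\begin{theorem}[Continuity of $R_e$]\label{th:Re}
If Assumption~\ref{hyp:k} holds, then $R_e$ is weakly continuous on $\Delta$.
\end{theorem}

The \emph{SIS model} is given by a transmission kernel $k$ and a recovery rate $\gamma$, and
one takes $\kk(x,y)=k(x,y)/\gamma(y)$. An \emph{equilibrium} for the strategy $\eta$ is a
function $g\in\Delta$ such that:
\begin{equation}\label{eq:equi}
  (1-g(x))\int_\Omega k(x,y)\,\eta(y)g(y)\,\mu(\rd y)=\gamma(x)g(x)
  \quad\text{for all }x\in\Omega.
\end{equation}
There is a largest equilibrium $\g_\eta$ (see Lemma~\ref{lem:max}), and the second loss is
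$\I(\eta)=\int_\Omega\g_\eta\,\eta\,\rd\mu$.

\begin{theorem}[Continuity of $\I$]\label{th:I}
If Assumption~\ref{hyp:sis} holds, then $\I$ is weakly continuous on $\Delta$.
\end{theorem}

\subsubsection{On the vaccination given by the endemic state}

Write $\g=\g_\un$.

\begin{theorem}[Criticality of $\un-\g$]\label{th:crit}
If Assumption~\ref{hyp:sis} holds, then $R_e(\un-\g)=\min(1,R_0)$. In particular,
$R_e(\un-\g)=1$ whenever $R_0\geq1$.
\end{theorem}

\subsubsection{Optimal strategies}

A \emph{cost} is a weakly continuous function $C:\Delta\to\R_+$ such that $C(\un)=0$, and
$C(\eta)>C(\eta')$ whenever $\eta\leq\eta'$ and $\mu(\eta<\eta')>0$. The main example is the
uniform cost $C(\eta)=\int_\Omega(1-\eta)\,\rd\mu$. Given a loss $\loss$, put $\cmax=C(0)$
and $\lmax=\loss(\un)$. For $c\in[0,\cmax]$ and $\ell\in[0,\lmax]$, define:
\[
  \Linf(c)=\inf\{\loss(\eta)\,\colon\, C(\eta)\leq c\}
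  \quad\text{and}\quad
  \Cinf(\ell)=\inf\{C(\eta)\,\colon\, \loss(\eta)\leq\ell\}.
\]
A strategy $\eta$ is \emph{Pareto optimal} if, for all $\eta'\in\Delta$:
\begin{equation}\label{eq:pareto}
  C(\eta')<C(\eta)\implies\loss(\eta')>\loss(\eta)
  \quad\text{and}\quad
  \loss(\eta')<\loss(\eta)\implies C(\eta')>C(\eta).
\end{equation}
Let $\mathcal{P}$ be the set of these strategies. The \emph{Pareto frontier} $\mathcal{F}$
is the image of $\mathcal{P}$ under $(C,\loss)$. Here is the main theorem, in which
``decreasing'' is meant in the strict sense.

\begin{theorem}[The Pareto frontier]\label{th:main}
Let $C$ be a cost. Suppose that $\loss=R_e$ and Assumption~\ref{hyp:k} holds, or that
$\loss\in\{R_e,\I\}$ and Assumption~\ref{hyp:sis} holds.
\begin{enumerate}
\item[(i)] The function $\Cinf$ is continuous and decreasing on $[0,\lmax]$.
\item[(ii)] The function $\Linf$ is continuous on $[0,\cmax]$. It is decreasing on
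  $[0,\Cinf(0)]$ and vanishes on $[\Cinf(0),\cmax]$.
\item[(iii)] The set $\mathcal{P}$ is non-empty and weakly compact. The frontier is compact
  and connected, and:
  \[
    \mathcal{F}=\{(c,\Linf(c))\,\colon\, c\in[0,\Cinf(0)]\}
    =\{(\Cinf(\ell),\ell)\,\colon\,\ell\in[0,\lmax]\}.
  \]
\end{enumerate}
\end{theorem}

\subsubsection{On the method}

Both losses can be read off from \emph{subsolutions}, that is, functions $u\geq0$ with
$u\leq\Phi(u)$ for a suitable map $\Phi$. Upper semicontinuity then says that an upper limit
of subsolutions is a subsolution, which is routine. For lower semicontinuity, one must
produce subsolutions of perturbed maps $\Phi_n$. A strict subsolution $u$ of $\Phi$ need not
be one, since the margin $\Phi(u)-u$ is not bounded away from $0$ and $\Phi_n(u)$ does not
converge uniformly. We replace it by:
\[
  u_n=\min\big(u,\,(\Phi_n(u)-rH)_+\big),
\]
where $H$ is a pointwise Lipschitz bound for the maps $\Phi_n$. The term $rH$ pays for any
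change of $u$ of norm at most $r$, while the truncation only changes $u$ by $o(r)$ in the
limit $n\to\infty$. This is Lemma~\ref{lem:key}. Its closest antecedent known to us is
\cite[Lemma~8.1]{DDZ}, which concerns strict subsolutions of a single linear operator and is
proved with a left Perron eigenfunction.

Theorems~\ref{th:Re}, \ref{th:I} and~\ref{th:crit} each use Lemma~\ref{lem:key} once, and
they are proved independently of one another. In particular, the continuity of $\I$ requires
no spectral theory. The further results of~\cite{DDZ}, such as the continuity of the whole
spectrum or the study of the worst strategies, are not considered here.

\subsection{Structure of the paper}

Section~\ref{sec:setting} gives the assumptions and describes the two losses by
subsolutions. Section~\ref{sec:prelim} contains the two lemmas on perturbed subsolutions.
We prove Theorems~\ref{th:Re}--\ref{th:crit} in Section~\ref{sec:loss}, and
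Theorem~\ref{th:main} in Section~\ref{sec:pareto}.

\section{Setting and notation}\label{sec:setting}

\subsection{Spaces, operators, weak topology}\label{sec:weak}

We write $a_+=\max(a,0)$, and $L^p_+$ for the set of non-negative elements of $L^p(\mu)$.
Relations between functions hold almost everywhere (a.e.), unless we say otherwise. Besides
basic integration theory, we use the following textbook facts
\cite[Chapters~V and~VII]{Con}.
\begin{itemize}
\item Bounded closed convex subsets of $L^p$, $1<p<\infty$, are weakly compact. A subset of
  a Banach space is weakly compact if and only if it is weakly sequentially compact
  (Eberlein--\v{S}mulian).
\item A bounded operator $T$ on a complex Banach space satisfies
  $\rho(T)=\lim_j\norm{T^j}^{1/j}$. If $T$ is compact, then every non-zero point of its
  spectrum is an eigenvalue (Riesz).
\end{itemize}

Strategies that agree a.e.\ are identified. The \emph{weak topology} on $\Delta$ is
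generated by the maps $\eta\mapsto\int_\Omega h\eta\,\rd\mu$ with $h\in L^\infty$. As
strategies are bounded by $1$ and $L^\infty$ is dense in $L^1$, these maps are continuous
for all $h\in L^1$. The topology is therefore also the one induced by the weak topology of
$L^2$, and $\Delta$ is compact and sequentially compact. A sequentially closed subset of
$\Delta$ is then sequentially compact, hence compact, hence closed. So, as
in~\cite[Lemma~3.1]{DDZ}, it is enough to check continuity on $\Delta$ along sequences.

\subsection{The kernel model}

For $p,q\in(1,\infty)$ with $1/p+1/q=1$, set:
\[
  K(x)=\Big(\int_\Omega\kk(x,y)^q\,\mu(\rd y)\Big)^{1/q}.
\]

\begin{hyp}[Kernel model]\label{hyp:k}
For some such pair $(p,q)$, fixed from now on, we have $K\in L^p$.
\end{hyp}

Let $f\in L^p$. At every point $x$ where $K$ is finite, H\"older's inequality shows that
$\kk(x,\cdot)f\in L^1$, and we have:
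\begin{gather}
  \abs{T_\eta f(x)}\leq K(x)\norm{f}_p,\label{eq:holder}\\
  T_{\eta_n}f(x)\longrightarrow T_\eta f(x)
  \quad\text{if $\eta_n\to\eta$ weakly.}\label{eq:pointwise}
\end{gather}
The radius $R_e(\eta)$ is that of $T_\eta$ acting on the complex space $L^p$. We recall the
classical Collatz--Wielandt description of this number, with its proof.

\begin{lemma}[Subsolutions and $R_e$]\label{lem:CW}
Suppose Assumption~\ref{hyp:k} holds, and let $\lambda>0$. Then $R_e(\eta)\geq\lambda$ if
and only if $\lambda u\leq T_\eta u$ for some non-zero $u\in L^p_+$.
\end{lemma}

\begin{proof}
Given such a $u$, we get $\lambda^ju\leq T_\eta^ju$, so $\norm{T_\eta^j}\geq\lambda^j$ for
all $j$, and $R_e(\eta)\geq\lambda$.

For the converse, note that $T_\eta$ is compact. Indeed, a bounded sequence in $L^p$ has a
weakly convergent subsequence. Its image converges a.e.\ and is dominated by a multiple of
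$K$, so it converges in $L^p$. Hence, if $R_e(\eta)\geq\lambda$, there are $f\neq0$ and
$z\in\mathbb{C}$ with $T_\eta f=zf$ and $\abs{z}\geq\lambda$. Take $u=\abs{f}$.
\end{proof}

\subsection{The SIS model and its equilibria}

\begin{hyp}[SIS model]\label{hyp:sis}
The functions $k:\Omega^2\to\R_+$ and $\gamma:\Omega\to(0,\infty)$ are measurable and
$\gamma$ is bounded. For the kernel $\kk(x,y)=k(x,y)/\gamma(y)$ and some $q\in(1,\infty)$,
the function $K$ is bounded on $\Omega$.
\end{hyp}

This implies Assumption~\ref{hyp:k}. For $f\in L^p_+$, define everywhere on $\Omega$:
\[
  \Psi_\eta(f)=\frac{\gamma\,T_\eta f}{\gamma+T_\eta f}\cdot
\]
For $a>0$, the function $t\mapsto at/(a+t)$ is increasing and $1$-Lipschitz on $\R_+$. Thus
$\Psi_\eta(f)$ is non-decreasing in $f$ and in $\eta$, and:
\begin{equation}\label{eq:Psi}
  0\leq\Psi_\eta(f)\leq\min(\gamma,T_\eta f),\qquad
  \abs{\Psi_\eta(f)-\Psi_\eta(f')}\leq K\norm{f-f'}_p.
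\end{equation}
The integral in~\eqref{eq:equi} equals $T_\eta(\gamma g)(x)$. So $g\in\Delta$ is an
equilibrium if and only if $\gamma g=\Psi_\eta(\gamma g)$ everywhere.

\begin{lemma}[Subsolutions and $\g_\eta$]\label{lem:max}
Suppose Assumption~\ref{hyp:sis} holds. There is a largest equilibrium $\g_\eta$, and
$v_\eta=\gamma\g_\eta$ dominates every $u\in L^p_+$ such that $u\leq\Psi_\eta(u)$.
\end{lemma}

\begin{proof}
Let $f_0=\gamma$ and $f_{j+1}=\Psi_\eta(f_j)$. Since $f_1\leq f_0$, this sequence is
non-increasing. By dominated convergence, its limit $v_\eta$ satisfies
$v_\eta=\Psi_\eta(v_\eta)$ everywhere. If $u\leq\Psi_\eta(u)$, then $u\leq f_0$, so
$u\leq f_j$ for all $j$ by induction, and $u\leq v_\eta$. This induction is valid whether
the inequalities are read a.e.\ or everywhere. The second reading shows that
$v_\eta/\gamma$ is the largest equilibrium.
\end{proof}

\section{Preliminary results on perturbed subsolutions}\label{sec:prelim}

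The first lemma will give upper bounds on the losses.

\begin{lemma}[Upper limits]\label{lem:upper}
Suppose Assumption~\ref{hyp:k} holds and $\eta_n\to\eta$ weakly. Let $(u_n)$ be a sequence
in $L^p_+$ dominated by an element of $L^p$, and let $u=\limsup_nu_n$. Then:
\[
  \norm{(u_n-u)_+}_p\longrightarrow0
  \quad\text{and}\quad
  \limsup_nT_{\eta_n}u_n\leq T_\eta u.
\]
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence. By~\eqref{eq:holder}, we have
$T_{\eta_n}u_n\leq T_{\eta_n}u+K\norm{(u_n-u)_+}_p$, and~\eqref{eq:pointwise} gives the
second claim.
\end{proof}

The second lemma is the heart of the paper.

\begin{lemma}[Strict subsolutions persist]\label{lem:key}
Let $H\in L^p_+$, and let $\Phi_n:L^p_+\to L^p_+$ be maps such that:
\[
  \abs{\Phi_n(f)-\Phi_n(f')}\leq H\norm{f-f'}_p
  \quad\text{for all $n$ and all $f,f'\in L^p_+$.}
\]
Let $u\in L^p_+$ satisfy $\liminf_n\Phi_n(u)>u$ a.e.\ on $\{u>0\}$, and let
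$\varepsilon>0$. Then, for all large $n$, there exists $u_n\in L^p_+$ with:
\[
  u_n\leq\Phi_n(u_n)\quad\text{and}\quad\norm{u-u_n}_p\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $A=\{u>0\}$ and $m=\liminf_n\Phi_n(u)-u$, so that $m>0$ on $A$. As $r\downarrow0$, the
function $\un_A\,(H-m/r)_+$ tends to $0$ a.e.\ and is dominated by $H$, so its $L^p$ norm
tends to $0$. We may therefore fix $r\in(0,\varepsilon]$ such that:
\begin{equation}\label{eq:r}
  \norm{\un_A\,(rH-m)_+}_p<r.
\end{equation}
Define:
\[
  u_n=\min\big(u,\,(\Phi_n(u)-rH)_+\big).
\]
We have $0\leq u-u_n\leq u$ and $u-u_n\leq(u-\Phi_n(u)+rH)_+$, whence:
\[
  \limsup_n\,(u-u_n)\leq\un_A\,(rH-m)_+.
\]
Apply the reverse Fatou lemma to $(u-u_n)^p$, which is dominated by $u^p$.
With~\eqref{eq:r}, this shows that $\norm{u-u_n}_p\leq r$ for all large $n$. For these $n$,
the Lipschitz bound gives $\Phi_n(u_n)\geq\Phi_n(u)-rH$. As $\Phi_n(u_n)$ is also
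non-negative, we obtain $\Phi_n(u_n)\geq(\Phi_n(u)-rH)_+\geq u_n$.
\end{proof}

\section{Properties of the functions \texorpdfstring{$R_e$}{Re} and
\texorpdfstring{$\I$}{I}}\label{sec:loss}

\subsection{Monotonicity}

\begin{proposition}[Order properties of the losses]\label{prop:mono}
Let $\loss$ be as in Theorem~\ref{th:main}. If $\eta\leq\eta'$, then
$\loss(\eta)\leq\loss(\eta')$. If $t\in[0,1]$, then $\loss(t\eta)\leq t\,\loss(\eta)$.
\end{proposition}

\begin{proof}
For $R_e$, use Lemma~\ref{lem:CW} and the identity $T_{t\eta}=t\,T_\eta$. For $\I$, if
$\eta\leq\eta'$, then $v_\eta=\Psi_\eta(v_\eta)\leq\Psi_{\eta'}(v_\eta)$, so
$\g_\eta\leq\g_{\eta'}$ by Lemma~\ref{lem:max}. This gives $\I(\eta)\leq\I(\eta')$, and also
$\I(t\eta)=t\int_\Omega\g_{t\eta}\,\eta\,\rd\mu\leq t\,\I(\eta)$.
\end{proof}

\subsection{The effective reproduction number}

\begin{proof}[Proof of Theorem~\ref{th:Re}]
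Let $\eta_n\to\eta$ weakly.

\smallskip
\emph{Step 1: $\limsup_nR_e(\eta_n)\leq R_e(\eta)$.}
Suppose that $R_e(\eta_n)\geq\lambda>0$ along a subsequence. Along it, Lemma~\ref{lem:CW}
provides $u_n\in L^p_+$ with $\norm{u_n}_p=1$ and $\lambda u_n\leq T_{\eta_n}u_n\leq K$. By
Lemma~\ref{lem:upper}, the function $u=\limsup_nu_n$ satisfies $\lambda u\leq T_\eta u$. It
is non-zero, because $1\leq\norm{u}_p+\norm{(u_n-u)_+}_p$ and the last term tends to $0$.
Hence $R_e(\eta)\geq\lambda$.

\smallskip
\emph{Step 2: $\liminf_nR_e(\eta_n)\geq R_e(\eta)$.}
Suppose that $0<\lambda<R_e(\eta)$. Take a non-zero $u\in L^p_+$ with
$R_e(\eta)\,u\leq T_\eta u$, and let $\Phi_n=T_{\eta_n}/\lambda$.
By~\eqref{eq:pointwise}, we have $\lim_n\Phi_n(u)=T_\eta u/\lambda>u$ on $\{u>0\}$. Apply
Lemma~\ref{lem:key} with $H=K/\lambda$ and $\varepsilon<\norm{u}_p$. For all large $n$, it
gives a non-zero $u_n\in L^p_+$ with $\lambda u_n\leq T_{\eta_n}u_n$. Hence
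$R_e(\eta_n)\geq\lambda$.
\end{proof}

\begin{remark}[On $\sigma$-finite measures]
In~\cite{DDZ-topo}, Theorem~\ref{th:Re} is stated for a $\sigma$-finite measure $\mu$ and
the weak-* topology of $L^\infty$. The proof above covers this case. The finiteness of $\mu$
was only used in Section~\ref{sec:weak}, and the weak-* topology does not change when $\mu$
is replaced by an equivalent probability measure.
\end{remark}

\subsection{The size of the endemic state}

\begin{proof}[Proof of Theorem~\ref{th:I}]
Let $\eta_n\to\eta$ weakly, and write $v_n=v_{\eta_n}$ and $v=v_\eta$.

\smallskip
\emph{Step 1: $\norm{(v_n-v)_+}_p\to0$.}
The functions $v_n=\Psi_{\eta_n}(v_n)$ are dominated by $\gamma$. Let $u=\limsup_nv_n$.
Since $t\mapsto at/(a+t)$ is continuous and increasing, Lemma~\ref{lem:upper} gives
$u\leq\Psi_\eta(u)$. So $u\leq v$ by Lemma~\ref{lem:max}, and
$\norm{(v_n-v)_+}_p\leq\norm{(v_n-u)_+}_p\to0$.

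\smallskip
\emph{Step 2: $\norm{(v-v_n)_+}_p\to0$.}
Let $\theta\in(0,1)$ and $\varepsilon>0$. On $\{v>0\}$ we have $T_\eta v\geq v>0$, so
by~\eqref{eq:pointwise}:
\[
  \lim_n\Psi_{\eta_n}(\theta v)
  =\frac{\theta\gamma\,T_\eta v}{\gamma+\theta\,T_\eta v}
  >\frac{\theta\gamma\,T_\eta v}{\gamma+T_\eta v}=\theta v.
\]
By~\eqref{eq:Psi}, Lemma~\ref{lem:key} applies to $\Phi_n=\Psi_{\eta_n}$, $H=K$ and
$u=\theta v$. For all large $n$, it gives $u_n\leq\Psi_{\eta_n}(u_n)$ with
$\norm{\theta v-u_n}_p\leq\varepsilon$. Lemma~\ref{lem:max} yields $u_n\leq v_n$, and thus:
\[
  \norm{(v-v_n)_+}_p\leq\norm{v-u_n}_p\leq(1-\theta)\norm{v}_p+\varepsilon.
\]
The right-hand side can be made arbitrarily small.

\smallskip
\emph{Step 3: Conclusion.}
We have shown that $v_n\to v$ in $L^p$. By~\eqref{eq:holder} and~\eqref{eq:pointwise}, it
follows that $T_{\eta_n}v_n\to T_\eta v$ pointwise. Therefore
$\g_{\eta_n}=T_{\eta_n}v_n/(\gamma+T_{\eta_n}v_n)$ converges to $\g_\eta$ pointwise, and so
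in $L^1$. Finally:
\[
  \abs{\I(\eta_n)-\I(\eta)}\leq\norm{\g_{\eta_n}-\g_\eta}_1
  +\Big|\int_\Omega\g_\eta\,(\eta_n-\eta)\,\rd\mu\Big|\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The strategy given by the maximal equilibrium}

The next proof is not needed for Theorem~\ref{th:main}.

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Write $T=T_\un$, $\Psi=\Psi_\un$, $v=\gamma\g$ and $\xi=\un-\g$. Equation~\eqref{eq:equi}
reads $v=\xi\,Tv$, and it shows that $\xi>0$ everywhere.

Suppose that $\lambda=R_e(\xi)>1$. Take a non-zero $f\in L^p_+$ with
$\lambda f\leq T(\xi f)$. Then $u=\xi f$ is non-zero and $\lambda u\leq\xi\,Tu$. Fix
$\theta\in(1/\lambda,1)$, and set:
\[
  \Phi_n(h)=\theta\,\xi\,n\Psi(h/n)=\theta\,\xi\,\frac{\gamma\,Th}{\gamma+Th/n}
  \quad\text{for }h\in L^p_+.
\]
These maps satisfy the Lipschitz bound of Lemma~\ref{lem:key} with $H=K$, and
$\lim_n\Phi_n(u)=\theta\xi\,Tu>u$ on $\{u>0\}$. So, for some $n$, there is a non-zero
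$u_n\in L^p_+$ with $u_n\leq\Phi_n(u_n)$. The function $s=u_n/n$ satisfies
$s\leq\theta\xi\,\Psi(s)$. On the one hand, this gives $s\leq\Psi(s)$, so $s\leq v$ by
Lemma~\ref{lem:max}. On the other hand, it gives $s\leq\theta\xi\,Ts$ by~\eqref{eq:Psi}.
Since $\xi\,Tv=v$, an induction yields $s\leq\theta^jv$ for all $j$. Thus $s=0$, which is a
contradiction. We have proved that $R_e(\xi)\leq1$.

If $\g=0$ a.e., then $R_0=R_e(\xi)\leq1$ and we are done. Otherwise $w=Tv$ is non-zero and
$T_\xi w=T(\xi\,Tv)=w$. Then $R_e(\xi)=1$, and $R_0\geq1$ by Proposition~\ref{prop:mono}.
\end{proof}

\section{The Pareto frontier}\label{sec:pareto}

It remains to pass from continuity to the shape of the frontier. The two deformations of a
strategy used in Step~1 below are those of~\cite[Lemma~5.6]{DDZ}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorems~\ref{th:Re} and~\ref{th:I}, both $C$ and $\loss$ are continuous on the compact
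set $\Delta$. By Proposition~\ref{prop:mono}, we have $0=\loss(0)\leq\loss\leq\lmax$. The
constraints defining $\Linf$ and $\Cinf$ are satisfied by $\un$ and $0$ respectively, so
both infima are attained. Hence, for $c\in[0,\cmax]$ and $\ell\in[0,\lmax]$:
\begin{equation}\label{eq:dual}
  \Linf(c)\leq\ell\iff\Cinf(\ell)\leq c,
\end{equation}
as each side means that some strategy has cost at most $c$ and loss at most $\ell$. Put
$c_0=\Cinf(0)$. Taking $\ell=0$, we see that $\Linf(c)=0$ if and only if $c\geq c_0$.

\smallskip
\emph{Step 1: Strict monotonicity.}
Let $0\leq c<c'\leq c_0$, and let $\eta$ attain $\Linf(c)$, which is positive. For $t<1$
close to $1$, we have $C(t\eta)\leq c'$. Therefore
$\Linf(c')\leq\loss(t\eta)\leq t\,\Linf(c)<\Linf(c)$.

Let $0\leq\ell<\ell'\leq\lmax$, and let $\eta$ attain $\Cinf(\ell)$. As
$\loss(\eta)<\loss(\un)$, we have $\mu(\eta<1)>0$. For $t<1$ close to $1$, the strategy
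$\eta_t=t\eta+(1-t)\un$ has loss at most $\ell'$. Therefore
$\Cinf(\ell')\leq C(\eta_t)<C(\eta)=\Cinf(\ell)$.

\smallskip
\emph{Step 2: Continuity.}
Let $\ell\in[0,\lmax]$ and $\ell'=\Linf(\Cinf(\ell))$. Applying~\eqref{eq:dual} with
$c=\Cinf(\ell)$, first to $\ell$ and then to $\ell'$, we get $\ell'\leq\ell$ and
$\Cinf(\ell')\leq\Cinf(\ell)$. By Step~1, this forces $\ell'=\ell$. Exchanging the roles of
the two functions gives $\Cinf(\Linf(c))=c$ for $c\in[0,c_0]$. So
$\Linf:[0,c_0]\to[0,\lmax]$ and $\Cinf:[0,\lmax]\to[0,c_0]$ are decreasing bijections,
inverse to each other. A monotone bijection between intervals is continuous, and~(i)
and~(ii) follow.

\smallskip
\emph{Step 3: The frontier.}
By contraposition, the two conditions in~\eqref{eq:pareto} say that
$C(\eta)=\Cinf(\loss(\eta))$ and $\loss(\eta)=\Linf(C(\eta))$. By Step~2, the first equality
implies the second. Thus:
\[
  \mathcal{P}=\{\eta\in\Delta\,\colon\, C(\eta)=\Cinf(\loss(\eta))\}.
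\]
This set is closed, hence compact, and $\mathcal{F}$ is contained in the curve
$\{(\Cinf(\ell),\ell)\,\colon\,\ell\in[0,\lmax]\}$. Conversely, if $\eta$ attains
$\Cinf(\ell)$, then:
\[
  \ell\geq\loss(\eta)\geq\Linf(C(\eta))=\Linf(\Cinf(\ell))=\ell.
\]
So $\eta$ belongs to $\mathcal{P}$ and has outcome $(\Cinf(\ell),\ell)$. Therefore
$\mathcal{F}$ is the whole curve. By Step~2, this curve is compact and connected, and it is
also the graph of $\Linf$ over $[0,c_0]$. This proves~(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ans} P.~M. Anselone.
\emph{Collectively Compact Operator Approximation Theory and Applications to Integral
Equations}. Prentice-Hall, 1971.

\bibitem{BJR1} B.~Bollob\'as, S.~Janson and O.~Riordan.
The phase transition in inhomogeneous random graphs.
\emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{BJR2} B.~Bollob\'as, S.~Janson and O.~Riordan.
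The cut metric, random graphs, and branching processes.
\emph{J. Stat. Phys.} 140 (2010), 289--335.

\bibitem{Con} J.~B. Conway.
\emph{A Course in Functional Analysis}. Second edition, Springer, 1990.

\bibitem{DDZ-SIS} J.-F. Delmas, D.~Dronnier and P.-A. Zitt.
An infinite-dimensional SIS model. arXiv:2006.08241, 2020.

\bibitem{DDZ} J.-F. Delmas, D.~Dronnier and P.-A. Zitt.
Targeted vaccination strategies for an infinite-dimensional SIS model.
arXiv:2103.10330, 2021.

\bibitem{DDZ-herd} J.-F. Delmas, D.~Dronnier and P.-A. Zitt.
Vaccinating according to the maximal endemic equilibrium achieves herd immunity.
arXiv:2211.15463, 2022.

\bibitem{DDZ-opt} J.-F. Delmas, D.~Dronnier and P.-A. Zitt.
Optimal vaccination strategies for an heterogeneous SIS model. arXiv:2503.15960, 2025.

\bibitem{DDZ-topo} J.-F. Delmas, D.~Dronnier and P.-A. Zitt.
Topological properties of the effective reproduction number in an heterogeneous SIS model.
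arXiv:2504.00055, 2025.

\bibitem{DLZ} J.-F. Delmas, K.~Lefki and P.-A. Zitt.
Infinite dimensional metapopulation SIS model with generalized incidence rate.
arXiv:2408.00034, 2024.

\bibitem{HL} A.~N. Hill and I.~M. Longini.
The critical vaccination fraction for heterogeneous epidemic models.
\emph{Math. Biosci.} 181 (2003), 85--106.

\bibitem{Kra} M.~A. Krasnosel'ski\u{\i}.
\emph{Positive Solutions of Operator Equations}. Noordhoff, 1964.

\bibitem{LY} A.~Lajmanovich and J.~A. Yorke.
A deterministic model for gonorrhea in a nonhomogeneous population.
\emph{Math. Biosci.} 28 (1976), 221--236.

\bibitem{LN} B.~Lemmens and R.~Nussbaum.
Continuity of the cone spectral radius.
\emph{Proc. Amer. Math. Soc.} 141 (2013), 2741--2754.

\end{thebibliography}

\end{document}
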